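\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\Large \textbf{A convex order approach to Brownian motion}}\footnote{\textit{Mathematics Subject Classification}: 60G51, 60E15, 60J65.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip10pt \noindent \textbf{Abstract}\vskip10pt

In connection with the central limit theorem for dependent sequences, Peligrad and Utev proved that a process with independent increments, started at zero, is a multiple of Brownian motion plus a deterministic function as soon as
\begin{equation*}
\liminf_{h\downarrow 0}\E f(h^{-1/2}[X(s+h)-X(s)])\;\geq\;\E f(X(1))
\end{equation*}
for almost every $s\in[0,1)$. Here $\E f(X(1))<\infty$, and $f$ is an even convex function with growth of order $p<2$. We give a short, self-contained proof of this theorem in its full generality. The proof compares the increments with normal variables in the convex order. It needs neither the L\'evy--It\^o decomposition nor moment inequalities for sums of independent variables.

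\bigskip

\textit{Key words}: Brownian motion, processes with independent increments, convex order, Lindeberg's method.

\section{Introduction}

Absolute moments can replace variances in the central limit theorem. Dehling, Denker and Philipp (1986) obtained such a theorem for mixing sequences, with the partial sums $S_n$ normalized by $\E|S_n|$. In a related direction, Braverman, Mallows and Shepp (1995) proved that, among symmetric i.i.d.\ sequences, the Gaussian ones can be recognized from the numbers $\E|S_n|$, $n\geq 1$.

Peligrad and Utev (2006) found a characterization of this kind in continuous time, Theorem \ref{main} below, and deduced from it a central limit theorem for weakly dependent sequences. They assume no stationarity, no stochastic continuity and no regularity of paths. Their proof, the only one we know of, starts from the L\'evy--It\^o decomposition of a general process with independent increments. Most of the work goes into showing that the small jumps, the large jumps and the jumps at fixed times are each negligible. This involves symmetrization, the three series theorem, and the inequalities of Burkholder and of Klass and Nowicki.

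Our aim is a proof that never looks at the jumps or the paths. Let $\beta$ be the infimum, over typical times, of the rate at which the truncated variance grows. A Taylor expansion shows that every centered increment dominates, in the convex order, the corresponding increment of a Brownian motion with variance parameter $\beta$. At times where the infimum is nearly attained, the rescaled increments have no variance to spare, so they are nearly $N(0,\beta)$. The hypothesis then bounds $\beta$ from below, and this forces equality in the convex comparison. Apart from basic facts on weak convergence, the only theorem we need is Lebesgue's theorem on monotone functions.

Several ingredients come from earlier work. Lemma \ref{drift} and its covering argument are due to Peligrad and Utev (their Lemma 9), and so is the idea of gaining a factor $h^{1-p/2}$ from a bound by a monotone function (their Lemma 11). Lemma \ref{rigid} is a known property of the convex order; see Denuit, Lef\`evre and Shaked (2000) for results of this type. Lemma \ref{compare} is a comparison theorem in the spirit of Hajek (1985). Its proof is the replacement method of Lindeberg (1922) in continuous time, with the interpolation used for semimartingales by El Karoui, Jeanblanc-Picqu\'e and Shreve (1998) and by Bergenthum and R\"uschendorf (2007). All four lemmas are proved in full.

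We write $\{W(t);t\in[0,1]\}$ for a standard Brownian motion, and $W$ for a standard normal variable independent of everything else. An equality between processes refers to their finite dimensional distributions, and $=^d$ is equality in law. ``Almost every'' refers to Lebesgue measure, and $\E[Y;A]$ means $\E[YI_A]$.

Section 2 states the theorem and two corollaries, and Section 3 contains the proofs.

\section{Characterization Results}

We work with functions $f:\R\to\R$ subject to the following condition:
\begin{equation}
\begin{array}{l}
\mbox{$f$ is even, convex, strictly increasing on $\R^+$, $f(0)=0$, and for some}\\
\mbox{$p\in[1,2)$ and $K_0\geq 0$ we have $f(Kx)\leq K^pf(x)$ for all $K\geq K_0$, $x\in\R$.}
\end{array}
\label{fcond}
\end{equation}
The basic example is $f(x)=|x|^p$. The three statements in this section are those of Peligrad and Utev (2006); our contribution is the proof.

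\begin{theorem}
\label{main}
Assume (\ref{fcond}). Then $\Psi(x)=\E f(xW)$ is a continuous, strictly increasing bijection of $[0,\infty)$. Let $\{X(t);t\in[0,1]\}$ have independent increments, with $X(0)=0$ and $\E f(X(1))<\infty$, and put $\sigma=\Psi^{-1}(\E f(X(1)))$. If
\begin{equation}
\liminf_{h\downarrow 0}\E f(h^{-1/2}[X(s+h)-X(s)])\;\geq\;\E f(X(1))
\label{key}
\end{equation}
for almost every $s\in[0,1)$, then $\E X(1)=0$ and $X$ is the Gaussian process
\begin{equation*}
X(t)=\sigma W(t)+\E X(t),\qquad t\in[0,1].
\end{equation*}
\end{theorem}

The case $f(x)=|x|$ of the first corollary had been conjectured by Bryc and Peligrad.

\begin{corollary}
\label{cor1}
Assume (\ref{fcond}). If $X$ has independent increments, $X(0)=0$, and $\E f((t-s)^{-1/2}[X(t)-X(s)])=\E f(W)$ whenever $0\leq s<t\leq 1$, then $X$ is a standard Brownian motion.
\end{corollary}

The second corollary is the form that Peligrad and Utev apply to the central limit theorem.

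\begin{corollary}
\label{cor2}
Assume (\ref{fcond}), and let $X$ be a L\'evy process with $\E f(X(1))<\infty$. If $\liminf_{k}\E f(t_k^{-1/2}X(t_k))\geq\E f(X(1))$ for one positive sequence $t_k\to 0$, then $X(t)=\sigma W(t)$ on $[0,1]$, with $\sigma$ as in Theorem \ref{main}.
\end{corollary}

\section{Proofs}

We begin with some elementary remarks. Condition (\ref{fcond}) gives a constant $C$ such that
\begin{equation}
f(x+y)\leq C[f(x)+f(y)],\quad f(x)\leq C(1+|x|^p),\quad |x|\leq C(1+f(x)).
\label{fprop}
\end{equation}
The first two bounds come from the growth condition (use $|x+y|\leq 2\max(|x|,|y|)$ for the first), and the third from convexity. The assertion about $\Psi$ follows by dominated and monotone convergence. For $\tau>0$, the function
\begin{equation*}
G_\tau(x)=\E f(x+\tau W)
\end{equation*}
is smooth and even, and $G_\tau\geq f$ by Jensen's inequality. Moreover $G_\tau''>0$, because $G_\tau''$ is the convolution of a normal density with the nonzero positive measure $f''$. In particular, $G_\tau$ attains its minimum only at $0$.

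From now on, $X$ has independent increments, $X(0)=0$ and $\E f(X(1))<\infty$. By (\ref{fprop}), $X(1)$ is integrable. By Fubini's theorem, so are its independent summands $X(t)$ and $X(1)-X(t)$. Put
\begin{equation*}
m(t)=\E X(t),\qquad M(t)=X(t)-m(t),\qquad \Delta_{s,t}=M(t)-M(s).
\end{equation*}
By Jensen's inequality, $\E g(M(t))$ is non-decreasing in $t$ for every convex $g$. We shall use Lebesgue's theorem in the following form: a non-decreasing function $H:[r,t]\to\R$ is differentiable almost everywhere, and $H(t)-H(r)\geq\int_r^tH'(s)\,ds$.

For integrable variables, we write $Y\succeq Z$ if $\E g(Y)\geq\E g(Z)$ for all convex $g:\R\to\R$. It suffices to check this for \textit{test functions}, by which we mean convex $g\in C^3$ with $|g'|,|g''|,|g'''|\leq 1$. Indeed, a convex function is an increasing limit of maxima of finitely many affine functions. Each such maximum $\ell$ is the uniform limit of the functions $\E\ell(x+\varepsilon W)$, which are positive multiples of test functions.

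The first lemma describes the case of equality in this order.

\begin{lemma}
\label{rigid}
Let $Y\succeq Z$. If $\E G(Y)\leq\E G(Z)<\infty$ for some $G\in C^2$ with $G''>0$, then $Y=^dZ$.
\end{lemma}

\textit{Proof.} Let $u$ be smooth with compact support. For small $\varepsilon>0$, both functions $G\pm\varepsilon u$ are convex. Hence $\pm\varepsilon[\E u(Y)-\E u(Z)]\geq\E G(Z)-\E G(Y)\geq 0$, and so $\E u(Y)=\E u(Z)$. $\diamond$

\bigskip

The next lemma takes care of the mean $m$, which need not even be measurable.

\begin{lemma}
\label{drift}
For almost every $s$, $\;\liminf_{h\downarrow 0}h^{-1/2}|m(s+h)-m(s)|=0$.
\end{lemma}

\textit{Proof.} Every exceptional $s\in[0,1)$ belongs to one of the sets
\begin{equation*}
A_n=\{s\leq 1-1/n:\ |m(s)|\leq n,\ \ |m(s+h)-m(s)|\geq\sqrt h/n\ \mbox{ for }0<h\leq 1/n\}.
\end{equation*}
Cut $[0,1]\times[-n,n]$ into $nN$ rectangles of width $1/n$ and height $2n/N$. If $s<t$ are in $A_n$ and the points $(s,m(s))$, $(t,m(t))$ lie in the same rectangle, then $\sqrt{t-s}\leq 2n^2/N$. Thus $A_n$ is covered by $nN$ sets of diameter at most $4n^4/N^2$. Letting $N\to\infty$ shows that $A_n$ is a null set. $\diamond$

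\bigskip

We now bound the contribution of large values of an increment.

\begin{lemma}
\label{tail}
For almost every $s$ and all $a>0$,
\begin{equation*}
\E[f(\Delta_{s,s+h});\,|\Delta_{s,s+h}|>a]=O(h)\qquad\mbox{as }h\downarrow 0.
\end{equation*}
\end{lemma}

\textit{Proof.} Let $G=G_1$. The function $q(t)=\E G(M(t))$ is non-decreasing, and $q(1)<\infty$ by (\ref{fprop}). Since $\E|M(s)|\leq\E|M(1)|$, there is $L$ with $P(|M(s)|\leq L)\geq 1/2$ for all $s$. The remainder
\begin{equation*}
R(y,x)=G(y+x)-G(y)-G'(y)x
\end{equation*}
is continuous, non-negative, convex in $x$, and zero only when $x=0$. Therefore, for $|y|\leq L$ and $|x|\geq a$, we have $R(y,x)\geq c|x|$, where $c=a^{-1}\min_{|z|\leq L}R(z,\pm a)>0$. In the same range, (\ref{fprop}) and $f\leq G$ give
\begin{equation*}
f(x)\leq C[G(y+x)+f(y)]\leq CR(y,x)+C'(1+|x|)\leq C_aR(y,x),
\end{equation*}
with constants that do not depend on $x$ or $y$. As $\Delta_{s,t}$ is centered and independent of $M(s)$, conditioning on $M(s)$ yields
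\begin{equation*}
q(t)-q(s)=\E R(M(s),\Delta_{s,t})\geq\frac{1}{2C_a}\,\E[f(\Delta_{s,t});\,|\Delta_{s,t}|>a].
\end{equation*}
So the conclusion holds at every $s$ where $q$ is differentiable. $\diamond$

\bigskip

The last lemma concerns the rate of growth of the truncated variance,
\begin{equation*}
w(s)=\inf_{a>0}\ \limsup_{h\downarrow 0}\ h^{-1}\E[\Delta_{s,s+h}^2;\,|\Delta_{s,s+h}|\leq a]\ \in[0,\infty].
\end{equation*}

\begin{lemma}
\label{compare}
Let $0\leq\beta<\infty$. If $w(s)\geq\beta$ for almost every $s$, then
\begin{equation*}
\Delta_{r,t}\succeq\sqrt{\beta(t-r)}\,W\qquad\mbox{for all }0\leq r\leq t\leq 1.
\end{equation*}
\end{lemma}

\textit{Proof.} The case $\beta=0$ is Jensen's inequality, so let $\beta>0$. Fix a test function $g$ and set
\begin{equation*}
F(s)=\E g\big(\Delta_{r,s}+\sqrt{\beta(t-s)}\,W\big),\qquad r\leq s\leq t.
\end{equation*}
We must show that $F(t)\geq F(r)$. For $r\leq s<s+h\leq t$, consider the test function
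\begin{equation*}
k(x)=\E g\big(\Delta_{r,s}+x+\sqrt{\beta(t-s-h)}\,W\big).
\end{equation*}
By independence, $F(s+h)=\E k(\Delta_{s,s+h})$ and $F(s)=\E k(\sqrt{\beta h}\,W)$. Both arguments of $k$ are centered. Hence, with $\rho(x)=k(x)-k(0)-k'(0)x$,
\begin{equation}
F(s+h)-F(s)=\E\rho(\Delta_{s,s+h})-\E\rho(\sqrt{\beta h}\,W).
\label{swap}
\end{equation}
Put $\kappa=k''(0)/2\in[0,1/2]$. By convexity and Taylor's formula,
\begin{equation}
0\leq\rho(x)\leq x^2/2\qquad\mbox{and}\qquad|\rho(x)-\kappa x^2|\leq|x|^3/6.
\label{taylor}
\end{equation}
The first bound shows that (\ref{swap}) is at least $-\beta h$, so $F(s)+\beta s$ is non-decreasing. By Lebesgue's theorem, $F(t)-F(r)\geq\int_r^tF'(s)\,ds$. It remains to prove that $F'(s)\geq 0$ whenever $F'(s)$ exists and $w(s)\geq\beta$.

Fix such an $s$, and let $0<a<\beta$. There are arbitrarily small $h$ for which $\E[\Delta_{s,s+h}^2;|\Delta_{s,s+h}|\leq a]\geq(\beta-a)h$. By (\ref{taylor}), $\rho(x)\geq(\kappa-a)^+x^2I_{\{|x|\leq a\}}$ for all $x$. So, for these $h$,
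\begin{equation*}
\frac{F(s+h)-F(s)}{h}\geq(\kappa-a)(\beta-a)-\kappa\beta-\beta^{3/2}h^{1/2}\geq-a(1+\beta)-\beta^{3/2}h^{1/2}.
\end{equation*}
Let $h\to 0$, and then $a\to 0$. $\diamond$

\vskip10pt \textbf{Proof of Theorem \ref{main}.} Let $S$ be the set of $s\in[0,1)$ at which (\ref{key}) and the conclusions of Lemmas \ref{drift} and \ref{tail} hold. Its complement is a null set. Put $\beta=\inf_{s\in S}w(s)$.

\vskip5pt \textit{Step 1: $\beta\geq\sigma^2$.} We may assume $\beta<\infty$. Given $n\geq 1$, choose $s\in S$ with $w(s)<\beta+1/n$, and then $a>0$ such that
\begin{equation*}
h^{-1}\E[\Delta_{s,s+h}^2;\,|\Delta_{s,s+h}|\leq a]\leq\beta+1/n\qquad\mbox{for all small }h.
\end{equation*}
Write $h^{-1/2}[X(s+h)-X(s)]=Y+T+c$, where $c=h^{-1/2}[m(s+h)-m(s)]$ and
\begin{equation*}
Y=h^{-1/2}\Delta_{s,s+h}I_{\{|\Delta_{s,s+h}|\leq a\}},\qquad T=h^{-1/2}\Delta_{s,s+h}I_{\{|\Delta_{s,s+h}|>a\}}.
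\end{equation*}
By (\ref{fcond}) and Lemma \ref{tail}, $\E f(2T)\leq(2h^{-1/2})^p\,O(h)\to 0$ as $h\downarrow 0$. By Lemma \ref{drift}, $|c|\leq 1/n$ for some arbitrarily small $h$. In view of (\ref{key}), we can therefore choose $h\leq a^2$ so that the corresponding $Y_n$, $T_n$, $c_n$ satisfy
\begin{equation}
\E Y_n^2\leq\beta+\tfrac1n,\quad\E f(2T_n)\leq\tfrac1n,\quad|c_n|\leq\tfrac1n,\quad\E f(Y_n+T_n+c_n)\geq\Psi(\sigma)-\tfrac1n.
\label{choice}
\end{equation}
On the event $T_n\neq 0$ we have $|Y_n+T_n+c_n|\leq 2|T_n|$, since there $Y_n=0$ and $|T_n|\geq 1$. Thus $f(Y_n+T_n+c_n)\leq f(Y_n+c_n)+f(2T_n)$ everywhere, and
\begin{equation*}
\E f(Y_n+c_n)\geq\Psi(\sigma)-2/n.
\end{equation*}
Also $\E|T_n|\to 0$, because $f(2\E|T_n|)\leq 1/n$ by Jensen's inequality.

Pass to a subsequence along which $Y_n$ converges in law to a variable $Z$. By Fatou's lemma, $\E Z^2\leq\beta$. Since $(Y_n)$ is bounded in $L^2$ and $p<2$, uniform integrability gives
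\begin{equation*}
\E f(Z)=\lim\E f(Y_n+c_n)\geq\Psi(\sigma).
\end{equation*}
On the other hand, $Y_n+T_n\succeq\sqrt\beta\,W$ by Lemma \ref{compare}. So, for every test function $g$,
\begin{equation*}
\E g(Z)=\lim\E g(Y_n)=\lim\E g(Y_n+T_n)\geq\E g(\sqrt\beta\,W).
\end{equation*}
We have shown that $Z\succeq\sqrt\beta\,W$ and $\E Z^2\leq\beta$. Lemma \ref{rigid}, with $G(x)=x^2$, gives $Z=^d\sqrt\beta\,W$. Hence $\Psi(\sqrt\beta)\geq\Psi(\sigma)$, that is, $\beta\geq\sigma^2$.

\vskip5pt \textit{Step 2: the increments are normal.} If $\sigma=0$, then $X(1)=0$ almost surely, so $m(1)=0$ and $\E|M(t)|\leq\E|M(1)|=0$, as required. Let $\sigma>0$. By Step 1 and Lemma \ref{compare},
\begin{equation}
\Delta_{s,t}\succeq\sigma\sqrt{t-s}\,W\qquad\mbox{for all }s\leq t.
\label{dom}
\end{equation}
Fix $s,t$ with $0<t-s<1$. Put $\tau=\sigma\sqrt{1-(t-s)}$ and $G(x)=G_\tau(m(1)+x)$. In the sum
\begin{equation*}
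X(1)=m(1)+\Delta_{0,s}+\Delta_{t,1}+\Delta_{s,t},
\end{equation*}
replace the three increments, in this order, by independent copies of the normal variables in (\ref{dom}). Conditioning on the other summands shows that no replacement increases the expectation of $f$. Therefore
\begin{equation*}
\Psi(\sigma)=\E f(X(1))\geq\E G(\Delta_{s,t})\geq\E G(\sigma\sqrt{t-s}\,W)=G_\sigma(m(1))\geq G_\sigma(0)=\Psi(\sigma),
\end{equation*}
and equality holds throughout. Equality in the last inequality means that $m(1)=0$. Equality in the middle one gives $\Delta_{s,t}=^d\sigma\sqrt{t-s}\,W$, by Lemma \ref{rigid}. The same then holds for $\Delta_{0,1}=\Delta_{0,1/2}+\Delta_{1/2,1}$. Since $M$ has independent increments, $M(t)=\sigma W(t)$. $\diamond$

\vskip10pt \textbf{Proof of Corollary \ref{cor1}.} Theorem \ref{main} applies with $\sigma=1$. Taking $s=0$ in the hypothesis, we get $G_1(m(t)/\sqrt t)=G_1(0)$ for $t>0$, so $m(t)=0$. $\diamond$

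\vskip10pt \textbf{Proof of Corollary \ref{cor2}.} The mean $m$ is additive. It is bounded near $0$, because $X(t)\to 0$ in probability as $t\to 0$ while $\E|M(t)|$ stays bounded. Hence $m(t)=t\,m(1)$. In the proof of Theorem \ref{main}, Condition (\ref{key}) and Lemma \ref{drift} served only to find an $h$ satisfying (\ref{choice}). Now $c\to 0$ as $h\downarrow 0$ and the increments are stationary, so we can take $h=t_k$ with $k$ large. The proof thus applies with $S$ the set given by Lemma \ref{tail}, and $m(1)=0$ implies $m=0$. $\diamond$

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}

\item Bergenthum, J. and R\"uschendorf, L. (2007). Comparison of semimartingales and L\'evy processes. \textit{Ann. Probab.} \textbf{35}, 228--254.

\item Braverman, M. Sh., Mallows, C. L. and Shepp, L. A. (1995). Characterization of probability law by absolute moments of its partial sums. \textit{Teor. Veroyatnost. i Primenen.} \textbf{40}, 270--285.

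\item Dehling, H., Denker, M. and Philipp, W. (1986). Central limit theorems for mixing sequences of random variables under minimal conditions. \textit{Ann. Probab.} \textbf{14}, 1359--1370.

\item Denuit, M., Lef\`evre, C. and Shaked, M. (2000). On the theory of high convexity stochastic orders. \textit{Statist. Probab. Lett.} \textbf{47}, 287--293.

\item El Karoui, N., Jeanblanc-Picqu\'e, M. and Shreve, S. E. (1998). Robustness of the Black and Scholes formula. \textit{Math. Finance} \textbf{8}, 93--126.

\item Hajek, B. (1985). Mean stochastic comparison of diffusions. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{68}, 315--329.

\item Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \textit{Math. Z.} \textbf{15}, 211--225.

\item Peligrad, M. and Utev, S. (2006). Another approach to Brownian motion. \textit{Stochastic Process. Appl.} \textbf{116}, 279--292. Lemma numbers refer to arXiv:math/0510513.

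\end{list}

\end{document}
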